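\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\g}{\mathfrak g}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{{\rm dist}}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}
\def\hat{\widehat}

\begin{document}

\title[Regularity of CR homeomorphisms]
{Commutators of translations and the regularity of
CR homeomorphisms in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the question whether a CR homeomorphism between smooth
generic manifolds is automatically smooth. We prove that it is,
in arbitrary codimension, if the manifolds are minimal and lie in
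pseudoconvex hypersurfaces of finite type. This was known for
hypersurfaces, and for H\"older homeomorphisms of strongly
pseudoconvex manifolds. For Levi nondegenerate manifolds of this
class, finite jet determination follows with no regularity
assumption on the mapping.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth ($C^\infty$) generic submanifold $M\subset\C^n$
of codimension $k$ and CR dimension $m=n-k$. Near a given point,
in suitable coordinates $Z=(z,w)\in\C^m\times\C^k$, $w=u+iv$,
it is the zero set of
$$
\rho(Z)=v-h(z,u),\qquad h(0)=0,\quad dh(0)=0.
$$
We use the following terms.
\begin{itemize}
\item
$M$ is \emph{minimal} at 0 if no submanifold of $M$ through 0 of
smaller dimension has CR dimension $m$.
\smallskip

\item
$M$ is \emph{strongly pseudoconvex} at 0 if some real linear
combination of the components of its Levi form is positive definite.
Equivalently, near 0 it lies in a strongly pseudoconvex hypersurface.
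\smallskip

\item
$M$ is \emph{pseudoconvex of finite type} at 0 if near 0 it lies in
a smooth pseudoconvex hypersurface of finite type in the sense of
D'Angelo \cite{DAngelo}.
\end{itemize}
A \emph{CR homeomorphism} is a homeomorphism $f$ such that the
components of $f$ and $f^{-1}$ are CR functions in the sense of
distributions.

Results on finite jet determination, such as those of Tumanov
\cite{T2022}, start from a mapping that already has derivatives.
Our subject is the prior question whether a CR homeomorphism must
have them, that is, whether the continuous CR functions on $M$
determine its smooth structure. This is the local form of the
problem of boundary regularity of biholomorphic mappings, which
Fefferman \cite{Fefferman} solved for strongly pseudoconvex domains.

For hypersurfaces, Pinchuk and Tsyganov \cite{PT} prove the
smoothness of continuous CR mappings in the strongly pseudoconvex
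case. Bell \cite{Bell} and Bell and Catlin \cite{BC} prove that
CR homeomorphisms of pseudoconvex hypersurfaces of finite type are
smooth. They use the Bergman projection and subelliptic estimates.

In higher codimension, Forstneri\v c \cite{Forstneric} treats CR
homeomorphisms of strongly pseudoconvex manifolds under an additional
geometric restriction. Tumanov \cite{T2001,T2002,T2020} proves
smoothness for strongly pseudoconvex Levi generating manifolds
when $f$ and $f^{-1}$ are H\"older continuous. His method of extremal
discs requires a positive definite Levi form.

For Levi degenerate manifolds of higher codimension, the results
known to us assume that $f$ is differentiable. Lamel \cite{Lamel} and
Berhanu and Xiao \cite{BX} prove the smoothness of $l$-nondegenerate
CR mappings of class $C^l$ of minimal manifolds. Lamel and Mir
\cite{LM} obtain smoothness on a dense open set under weaker
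nondegeneracy conditions.

We prove (Theorem \ref{Main}) that \emph{every CR homeomorphism
between minimal pseudoconvex manifolds of finite type is a smooth
diffeomorphism}. Thus the theorem of Bell and Catlin on
homeomorphisms holds in every codimension, and Tumanov's theorem
needs neither the H\"older condition nor a definite Levi form.

The idea is as follows. The mapping $f$ extends to a homeomorphism
of polynomial hulls. The hull of $M$ then carries two kinds of
translations, its own and those transported from the target. We show
that a commutator of two translations of different kinds almost
preserves the hull, so it can be iterated many times. As in
H.~Cartan's uniqueness theorem, iteration multiplies a certain
derivative by the number of iterates. A lower bound for the Kobayashi
metric then forces this derivative to be small, which improves the
H\"older exponent of $f^{-1}$. Finite type enters only through this
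lower bound, due to Cho \cite{Cho}.

Deriving H\"older continuity from the Kobayashi metric is a classical
method, see Diederich and Forn\ae ss \cite{DF}. In place of the Hopf
lemma we displace analytic discs by vectors that vanish at the center.
Edigarian \cite{Edigarian} uses a similar device for proper mappings
of domains.

We state the results in Section 2 and collect standard facts in
Section 3. Section 4 proves H\"older continuity. Section 5 shows that
the two kinds of translations almost commute, and Section 6 deduces
that $f$ is a $C^1$ diffeomorphism. Section 7 completes the proof.
Section 8 contains examples.

\section{Main results}

\begin{thm}\label{Main}
Let $M,M'\subset\C^n$ be smooth generic manifolds that are minimal
and pseudoconvex of finite type at $0$. Then every germ of a CR
homeomorphism $f:(M,0)\to(M',0)$ is a smooth diffeomorphism.
\end{thm}

We combine this with \cite[Theorems 4.1, 4.2, 5.2 and Proposition
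7.1]{T2022}, whose terminology we use in the next statement.
There $\g=\sum\g_p$ is the algebra of infinitesimal automorphisms of
the quadric defined by the Levi form of $M$ at 0.

\begin{cor}\label{Jets}
Let $M,M'$ be smooth, Levi nondegenerate, and pseudoconvex of finite
type at $0$. Then a germ of a CR homeomorphism $(M,0)\to(M',0)$ has
jets of all orders, and if $\g_p=0$, it is determined by its weighted
$p$-jet at $0$. If the Levi form is T-nondegenerate, in particular if
$k\le3$, the germ is determined by its $2$-jet.
\end{cor}

We in fact prove a more general theorem. Let $\Delta$ be the unit
disc, and let $\hat K$ be the polynomial hull of a compact set $K$.

\begin{definition}
$M$ satisfies the \emph{Kobayashi condition} at 0 if there are
a compact neighborhood $K$ of 0 in $M$ and constants $C>0$,
$0<\kappa\le1$ such that
\begin{equation}\label{Kob}
|\psi'(0)|\le C\,\dist(\psi(0),M)^\kappa
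\quad\text{for every holomorphic }\psi:\Delta\to\hat K.
\end{equation}
\end{definition}

\begin{thm}\label{General}
The conclusion of Theorem \ref{Main} holds if $M$ and $M'$ are
minimal and satisfy the Kobayashi condition at $0$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{Main}]
We verify the Kobayashi condition. Let $\Omega$ be the pseudoconvex
side of a hypersurface of finite type containing $M$, let $\nu$ be
its outer unit normal at 0, and let $B$ be a small ball centered at 0.
The sets $\Omega_t=(\Omega+t\nu)\cap B$ are pseudoconvex. Fix a small
$t_0>0$, and take $K$ so small that $\hat K\subset\Omega_{t_0}$ and
$\dist(K,\partial\Omega_t)\ge t/2$ for $0<t\le t_0$.

A function plurisubharmonic near $\hat K$ attains its maximum over
$\hat K$ on $K$. This follows from \cite[Theorem 4.3.4]{Hormander},
since $\hat K$ has a basis of pseudoconvex Runge neighborhoods.
We apply this fact to $-\log\dist(\cdot,\partial\Omega_t)$.
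If $\hat K\subset\Omega_t$, we get
$\dist(\hat K,\partial\Omega_t)\ge t/2$, hence
$\hat K\subset\Omega_{2t/3}$. Therefore $\hat K\subset\overline\Omega$.

By Cho \cite{Cho}, near a pseudoconvex boundary point of finite type
of a bounded domain, the Kobayashi length of a unit vector at $Z$ is at
least $c\,\dist(Z,\partial\Omega)^{-\kappa}$ for some $c,\kappa>0$.
We apply this to the discs $\psi-t\nu$ and let $t\to0$ to obtain
(\ref{Kob}). Now Theorem \ref{General} applies.
\end{proof}

In Sections 3--7 we assume the hypotheses of Theorem \ref{General}.

\section{Hulls, wedges, and half-discs}

Objects related to $M'$ carry primes. Every statement below has
a mirror version, with $M$ and $M'$ interchanged.

By the Baouendi--Treves theorem (see \cite[Chapter II]{BER}), we can
choose $K$ so small that $f$ is a uniform limit of polynomials on $K$,
and so is $f^{-1}$ on $K'=f(K)$. We can also assume that (\ref{Kob})
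holds for $K$ and $K'$ with the same $\kappa$. The polynomials
converge on the hulls to mutually inverse homeomorphisms
$$
F:\hat K\to\hat K',\qquad G:\hat K'\to\hat K.
$$
The interiors $D$ and $D'$ of the hulls are pseudoconvex, and
$F:D\to D'$ is biholomorphic. We put
$$
Y=(dF)^{-1},\qquad Y'=(dG)^{-1},
\qquad\text{so that}\quad dG=Y\circ G.
$$

For $a,b\in\C^n$ we introduce the two kinds of translations
$$
S_a(Z)=Z+a,\qquad T_b(Z)=G(F(Z)+b).
$$
They are \emph{defined} at $Z\in\hat K$ if $Z+a\in\hat K$,
respectively $F(Z)+b\in\hat K'$. A \emph{word} is a finite composition
of such \emph{steps}. An \emph{analytic disc} is a mapping continuous
on a closed Jordan domain and holomorphic inside. Applying the maximum
principle after each step, we obtain the \emph{continuity principle}:
if the starting point and the vectors of a word are analytic discs in
a variable $\zeta$, and the word is defined for all boundary $\zeta$,
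then it is defined for all $\zeta$, and its endpoint is an analytic
disc. Considering small translates, we also see that an analytic disc
with boundary in $D$ lies in $D$.

Since $M$ is minimal, by Tumanov's theorem \cite{T1988}
(see \cite[Chapter VIII]{BER}) the hull of every compact neighborhood
of 0 in $M$ contains a wedge
$$
W=\{Z\text{ near }0:\ \rho(Z)\in\Gamma\},
$$
where $\Gamma\subset\R^k\setminus\{0\}$ is an open convex cone.
We call $y=|\rho(Z)|$ the \emph{height} of $Z$, and use the same letter
for heights over $M'$. A \emph{subwedge} is a set
$\{|Z|<\delta,\ 0\ne\rho(Z)\in\Gamma_1\}$, where
$\Gamma_1\subset\Gamma\cup\{0\}$ is a closed convex cone. An estimate
\emph{holds in} $W$ if for every $\Gamma_1$ it holds uniformly in the
subwedge with some $\delta>0$. The signs $\lesssim$ and $\approx$ hide
positive constants, and $c$ stands for small positive constants.

An \emph{inward cone} is a closed convex cone in $\C^n$ all of whose
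nonzero vectors $(z,w)$ satisfy $\Im w\in\Gamma$. If $p\in M$ is near 0
and $a\ne0$ is a small vector in a fixed inward cone, then $p+a$ lies
in a subwedge at height $\approx|a|$. We fix a unit vector
$\xi_0\in\Gamma$ and put $e=(0,i\xi_0)$. By a \emph{sector} we mean
a set $\Sigma=\{t\in\C:|\arg t|\le\beta\}\cup\{0\}$ with $\beta<\pi/2$.
Then $\Sigma e$ is an inward cone.

Let $\Delta^+_r=\{|\zeta|\le r,\ \Im\zeta\ge0\}$. Its boundary consists
of the \emph{diameter} and the \emph{arc}. Solving Bishop's equation
for the totally real slices $M\cap\{z={\rm const}\}$, as in Pinchuk
\cite{Pinchuk}, one obtains \emph{half-discs}
$\phi=\phi_{q,\xi}:\Delta^+_{r_0}\to\C^n$, where $q\in M$ is near 0 and
$\xi\in\R^k$ is a unit vector. They are holomorphic in $\zeta$, smooth
in $(q,\xi,\zeta)$, send the diameter into $M$, and satisfy
$$
\phi(0)=q,\qquad \phi'(0)=(0,\xi+ih_u(q)\xi).
$$
The function $\rho(\phi(\zeta))/\Im\zeta$ is smooth and equals
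$\xi+O(|q|+|\zeta|)$. By the inverse function theorem, every point $Z$
of a subwedge near 0 has the form $\phi(i\tau)$ with $\tau\approx y$.
For small $r$ independent of $Z$, the set $\phi(\Delta_r^+)\setminus M$
then lies in a slightly larger subwedge, and $\phi(\zeta)$ has height
$\approx\Im\zeta$. The harmonic measure $\omega$ of $\Delta_r^+$ at
$i\tau$ satisfies
\begin{equation}\label{Tail}
\omega\{|\zeta|\ge x\}\lesssim \tau/x.
\end{equation}

\section{H\"older continuity}

For $0<s\le1$ we consider the condition
\begin{equation}\tag{$H_s$}
|dF|+|Y|\lesssim y^{s-1}\ \text{ in }W,\qquad
|dG|+|Y'|\lesssim y^{s-1}\ \text{ in }W'.
\end{equation}
By integration, it implies that $f$ and $f^{-1}$ are H\"older
continuous with exponent $s$ near 0.

\begin{prop}\label{Holder}
For suitable wedges $W\subset D$ and $W'\subset D'$, the condition
$(H_s)$ holds with $s=\kappa/4$.
\end{prop}

The proof consists of three lemmas, the last two of which we will
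use again.

\begin{lemma}\label{First}
There is a wedge $W\subset D$ in which $|Y|\lesssim y^{\kappa/2-1}$.
\end{lemma}

\begin{proof}
Take an auxiliary wedge in $\hat K'$, and let $e''$ be its vector $e$.
Put $\theta=1+\kappa/2$, and fix $\beta$ with
$\pi/(2\theta)<\beta<\pi/2$. For $y>0$ and $\arg t=\pm\beta$, the
numbers $y^\theta-t^\theta$ lie in a fixed sector and have modulus
$\gtrsim y^\theta$. Hence the vectors
$$
b(t)=(y^\theta-t^\theta)e''+b_0,\qquad |b_0|\le cy^\theta,
$$
lie in a fixed inward cone of the auxiliary wedge. Choose a compact
neighborhood $K_0\subset K$ of 0 such that $f(K_0)+b\subset\hat K'$ for
all small $b$ in this cone. Then $F(\hat K_0)+b\subset\hat K'$ for the
same $b$. We take for $W$ a wedge in $\hat K_0$.

Let $Z=q+(0,iy\xi)$, with $q\in M$ and $|\xi|=1$, be a point of
a subwedge near 0. For a small fixed $r$, the disc
$$
Z(t)=q+(0,it\xi),\qquad |t|\le r,\quad|\arg t|\le\beta,
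$$
lies in $W\cup\{q\}$. If $c_1>0$ is small, then
$F(Z(t))+c_1b(t)\in\hat K'$ for all boundary $t$. Indeed, on the two
segments this holds by the choice of $K_0$, and for $|t|=r$ the point
$F(Z(t))$ stays in a compact subset of $D'$. Evaluating at $t=y$, we
see that $\hat K'$ contains a ball of radius $\approx y^\theta$ about
$F(Z)$. We apply (\ref{Kob}) to the restrictions of $G$ to the complex
lines through the center, and get $y^\theta|Y(Z)|\lesssim y^\kappa$.
\end{proof}

From now on $W$ and $W'$ are given by Lemma \ref{First} and its mirror
version. The curve $x\mapsto T_{xb}(Z)$ is a trajectory of the field
$Yb$. Therefore, if $|Y|\lesssim y^{s-1}$ in $W$, then for $Z$ in
a subwedge,
\begin{equation}\label{Move}
T_b(Z)\text{ is defined and }|T_b(Z)-Z|\lesssim|b|\,y^{s-1}
\quad\text{if }|b|\le cy^{2-s}.
\end{equation}

Given inward cones for $W$ and $W'$, we call a word \emph{inward} if
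the vectors of its $S$-steps lie in the first cone and the vectors of
its $T$-steps lie in the second.

\begin{lemma}\label{Inward}
Given the cones and an integer $L$, there is $\delta>0$ such that every
inward word of at most $L$ steps, with vectors of length $\le\delta$,
is defined at every $p\in M$ with $|p|\le\delta$. If $(H_s)$ holds,
then the last step changes both $Z$ and $F(Z)$ by $O(|a|^s)$, where
$a$ is the vector of that step.
\end{lemma}

\begin{proof}
For $L=1$ this is clear. We proceed by induction. By symmetry, assume
that the first step is an $S$-step with nonzero vector. It ends at
a point $\phi(i\tau)$ of a half-disc. Fix $r$ so small that the
induction hypothesis applies at the points $\phi(\zeta)$,
$-r\le\zeta\le r$, and let $\delta$ be much smaller than $r^2$.
We start the remaining word at $\phi(\zeta)$ and multiply all its
vectors by
$$
\chi(\zeta)=(r^2-\zeta^2)^2/(r^2+\tau^2)^2,\qquad\chi(i\tau)=1.
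$$
On the diameter $0\le\chi\le1$, so the induction hypothesis applies.
On the arc $|\chi|\le4(\Im\zeta)^2/r^2$. There, by (\ref{Move}), the
word is defined and all its points stay in a subwedge at height
$\approx\Im\zeta$. Since $|dF|+|Y|\lesssim1/\Im\zeta$ at such points,
the last step changes $Z$ and $F(Z)$ by $O(|a|)$. The continuity
principle and the maximum principle give both claims for $\zeta=i\tau$.
\end{proof}

Let $Z$ be the endpoint of such a word with last step $S_a$, $a\ne0$.
Since we can enlarge the cones and perturb $a$, the ball of radius
$c|a|$ about $Z$ consists of endpoints of inward words. Under $(H_s)$
we have more:
\begin{equation}\label{Balls}
\dist(Z,\partial D)\gtrsim|a|,\qquad
\dist(F(Z),\partial D')\gtrsim|a|^{1/s}.
\end{equation}
Indeed, let $Z_1$ lie on the boundary of this ball. We can write
$F(Z)+b=F(Z_1)+b_1$ with $b,b_1$ in an inward cone and
$|b|+|b_1|\lesssim|F(Z)-F(Z_1)|$. Then $T_bZ=T_{b_1}Z_1$, so Lemma
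\ref{Inward} gives $|a|\lesssim|F(Z)-F(Z_1)|^s$. Since $F$ is open on
$D$, (\ref{Balls}) follows.

We put $P_t=S_{te}T_{te'}$.

\begin{lemma}\label{Transfer}
Let $\Psi$ be holomorphic in $D$, let $\beta\ge0$, and let $Q_t$ be
either $S_{te}$ or $P_t$. Suppose that for every sector $\Sigma$ we have
$|\Psi(Q_tq)|\lesssim|t|^{-\beta}$ for $q\in M$ near $0$ and small
nonzero $t\in\Sigma$. Then for every $\theta>1$,
$$
|\Psi|\lesssim y^{-\theta\beta}\ \text{ in }W,\qquad
|\Psi\circ G|\lesssim y^{-\theta\beta}\ \text{ in }W'.
$$
\end{lemma}

\begin{proof}
We can assume $\theta<2$. The point at which we estimate $\Psi$ is
$\phi(i\tau)$, where $\tau\approx y$ and $\phi$ is a half-disc of $M$ or
the image under $G$ of a half-disc of $M'$. For small fixed $r$ and $c$,
put
$$
t(\zeta)=c\,(\tau^\theta-(-i\zeta)^\theta),\qquad
\psi(\zeta)=Q_{t(\zeta)}\phi(\zeta),\qquad \zeta\in\Delta_r^+.
$$
On the diameter, $t(\zeta)$ lies in a fixed sector and
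$|t(\zeta)|\gtrsim\tau^\theta$, so
$|\Psi\circ\psi|\lesssim\tau^{-\theta\beta}$ there. Near the ends of the
arc, $t(\zeta)$ still lies in a fixed sector and is bounded away from 0.
There $\psi(\zeta)$ is the endpoint of an inward word, so it stays in
a compact subset of $D$ independent of $\tau$. On the rest of the arc,
$\phi(\zeta)$ stays in a compact subset of $D$, and so does
$\psi(\zeta)$ if $c$ is small. Hence $\psi$ is an analytic disc in $D$.
Since $\psi(i\tau)=\phi(i\tau)$, the maximum principle gives the
estimate.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Holder}]
Apply Lemma \ref{Transfer} to $\Psi=Y$ and $Q_t=S_{te}$, using Lemma
\ref{First} and $dG=Y\circ G$. Then interchange $M$ and $M'$.
\end{proof}

\section{Changing the order of translations}

In this section we assume $(H_s)$ with $0<s<1$. If the $S$-steps
commuted with the $T$-steps, a word would be defined as soon as the
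partial sums of the vectors of each kind pointed inward. We show that
this is true with a small margin.

Consider a word whose steps are alternately of the two kinds. Let $A_j$
and $B_j$ be the sums of the vectors of the $S$-steps and of the
$T$-steps among the first $j$ steps. Fix closed convex subcones
$\Gamma_1$, $\Gamma_1'$ containing $\xi_0$, $\xi_0'$ in their interiors.
We measure margins by
$$
d(Z)=\dist(\rho(Z),\R^k\setminus\Gamma_1),\qquad
d'(Z')=\dist(\rho'(Z'),\R^k\setminus\Gamma_1').
$$
We have $\rho(Z+te)-\rho(Z)=(\Re t)\xi_0+o(|t|)$ as $Z,t\to0$.
Therefore, for $t$ in a fixed sector and small $Z$ and $t$,
\begin{equation}\label{Push}
\rho(Z)\in\Gamma_1\quad\text{implies}\quad d(Z+te)\gtrsim|t|.
\end{equation}

Given inward cones and a small $\delta>0$, let $E\subset\hat K$ be the
compact set of the endpoints of all inward words of at most two steps,
with vectors of length $\le\delta$, that start at points $q\in M$ with
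$|q|\le\delta$. A \emph{test function} is an upper semicontinuous
function $V$ on $\hat E$ that is subharmonic along all analytic discs
in $\hat E$ and satisfies $V\le1$ on $E$.

\begin{prop}\label{Order}
Given $L$ and $\gamma,\eps>0$, there are inward cones such that the
following holds for every sufficiently small $\delta$, every
$\delta_1<\delta$, and every sufficiently small $\eta>0$.
Let $p\in M$, $|p|\le\delta_1$, and $\eta\le\ell,\ell'\le\eta^\gamma$.
Suppose a word of at most $L$ alternating steps satisfies
\begin{align*}
&|A_j|\le\ell,&& d(p+A_j)\ge\eta^{-\eps}\ell\,\ell'^{\,s}
&&\text{for every $S$-step $j$},\\
&|B_j|\le\ell',&& d'(f(p)+B_j)\ge\eta^{-\eps}\ell'\ell^{\,s}
&&\text{for every $T$-step $j$}.
\end{align*}
Then the word is defined at $p$, and its endpoint $Z$ lies in $\hat E$.
Moreover, if $\mu\ge0$ and a test function $V$ satisfies
$V(q)\le\mu+|q-p|$ for $q\in M$, $|q|\le\delta$, then
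\begin{equation}\label{Mean}
V(Z)\le\mu+\eta^{-\eps}(\ell^{\,s}+\ell'^{\,s}).
\end{equation}
\end{prop}

\begin{proof}
We use induction on $L$, for all $\gamma$ and $\eps$ at once. The case
$L=0$ is trivial, and the statement survives an enlargement of the
cones. Assume that the first step is an $S$-step. Write
$p+A_1=\phi(i\tau)$, so that $\tau+|\phi(0)-p|\lesssim\ell$. Put
$$
\sigma=\tfrac14\min(\eps,s\gamma,1),\qquad r=\eta^\sigma,\qquad
\lambda(\zeta)=(\ell-i\zeta)/r,\qquad\zeta\in\Delta_r^+.
$$
Then $\Re\lambda>0$ and $|\lambda|\approx(\ell+|\zeta|)/r\lesssim1$.
With large constants $C_1$ and $C_2$, to be chosen in this order, put
$$
b(\zeta)=C_1\ell'\lambda^se',\qquad
a(\zeta)=C_2\ell'^{\,s}\lambda^{1-\sigma}e.
$$
We include the word in a family by prescribing its partial sums:
$$
A_1(\zeta)=\phi(\zeta)-p,\quad
A_j(\zeta)=A_j+a(\zeta)-a(i\tau),\quad
B_j(\zeta)=B_j+b(\zeta)-b(i\tau),
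$$
where $j$ runs over the later $S$-steps and over the $T$-steps,
respectively. For $\zeta=i\tau$ this is the given word.

Since $\ell\ge\eta$, we have
\begin{equation}\label{Sizes}
\begin{gathered}
\eta^{-\sigma}(\ell+|\zeta|)\,\ell'^{\,s}\lesssim|a(\zeta)|
\lesssim\eta^{-2\sigma}(\ell+|\zeta|)\,\ell'^{\,s},\\
|b(\zeta)|\approx\eta^{-s\sigma}\ell'(\ell+|\zeta|)^s.
\end{gathered}
\end{equation}
As $2\sigma<\eps$, the vectors $a(i\tau)$ and $b(i\tau)$ are much
smaller than the given margins. Hence by (\ref{Push}), for all steps
after the first,
\begin{equation}\label{Margins}
d(p+A_j(\zeta))\ge c|a(\zeta)|,\qquad
d'(f(p)+B_j(\zeta))\ge c|b(\zeta)|,
\end{equation}
where $c$ does not depend on $C_1$ and $C_2$.

Let $\zeta$ lie on the diameter. The first step ends at
$q=\phi(\zeta)\in M$, and $|q-p|\lesssim\ell+|\zeta|\lesssim r$.
We regard the remaining steps as a word starting at $q$. Its partial
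sums are $p+A_j(\zeta)-q$ and $B_j(\zeta)$. By (\ref{Sizes}) and
$2\sigma<s\gamma$, they are bounded respectively by
$$
\ell_1=C(\ell+|\zeta|),\qquad \ell_1'=C\ell',
$$
and both numbers lie between $\eta$ and $\eta^{\sigma/2}$. Since $\rho'$
vanishes at $f(p)$ and $f(q)$, we have
$$
|\rho'(f(q)+B_j(\zeta))-\rho'(f(p)+B_j(\zeta))|
\lesssim\ell'|f(q)-f(p)|\lesssim\ell'\ell_1^{\,s},
$$
which is much smaller than $|b(\zeta)|$. Thus by (\ref{Sizes}) and
(\ref{Margins}), the shorter word satisfies the hypotheses with
$\ell_1$, $\ell_1'$, and with $\sigma/2$, $s\sigma/2$ in place of
$\gamma$, $\eps$. Also $V\le(\mu+|q-p|)+|\cdot-q|$ on the relevant part
of $M$. By induction, the endpoint $Z(\zeta)$ lies in $\hat E$, and
\begin{equation}\label{Diameter}
V(Z(\zeta))\le\mu+C\eta^{-\sigma}\big((\ell+|\zeta|)^s+\ell'^{\,s}\big).
\end{equation}

Now let $\zeta$ lie on the arc, so $|\lambda|\approx1$. We claim that
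the word is defined and $Z(\zeta)\in E$, provided the cones are large
enough. The first step ends in a subwedge or on $M$. If $C_1$ is large,
the second vector $B_2(\zeta)$ lies in a fixed inward cone. By Lemma
\ref{Inward}, the second step is defined, ends in $E$, and moves the
point by $O(\ell'^{\,s})$. The third step therefore ends at
$p+A_3(\zeta)+O(\ell'^{\,s})$. If $C_2$ is large, then by
(\ref{Margins}) this point lies in a subwedge at height
$\gtrsim\ell'^{\,s}$. Since $\ell'=o(\ell'^{\,s(2-s)})$, by (\ref{Move})
the next $T$-step is defined and moves the point by $o(\ell'^{\,s})$.
In the same way every later $S$-step ends at
$p+A_j(\zeta)+O(\ell'^{\,s})$, and all later points lie in a subwedge
and near $p$. This proves the claim.

By the continuity principle, $Z(\zeta)$ is an analytic disc, and it lies
in $\hat E$. We apply the sub-mean inequality to $V(Z(\zeta))$ at
$i\tau$. By (\ref{Tail}) and $s<1$, we have
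$\int(\ell+|\zeta|)^s\,d\omega\lesssim\ell^{\,s}$, and the arc has
measure $\lesssim\eta^{-\sigma}\ell$. Together with (\ref{Diameter})
this gives (\ref{Mean}).

If the first step is a $T$-step, we use the mirror argument. The only
change is that $|q-p|\lesssim(\ell'+|\zeta|)^s$, which is enough for the
mirror version of (\ref{Diameter}).
\end{proof}

\section{Iteration of a commutator}

\begin{prop}\label{Gain}
Suppose $(H_s)$ holds with $0<s<1$. Then for every $\eps>0$,
$$
|dY|\lesssim y^{s+\kappa s-2-\eps}\quad\text{in }W.
$$
\end{prop}

\begin{proof}
Let $\eps<s/2$. Fix a sector, let $t\ne0$ be a small number in it, and
put
$$
\eta=|t|,\qquad N=\lfloor\eta^{2\eps-s}\rfloor,\qquad
t_j=\frac{N+j}{2N}\,t,\quad 0\le j\le N.
$$
For arbitrary $a,b\in\C^n$ with $|a|,|b|\le c\eta$, we consider the
commutators
$$
\Theta_\lambda=S_{-a}T_{-\lambda b}S_aT_{\lambda b},
\qquad\lambda\in\Delta.
$$
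On the set $D_a=D\cap(D-a)$ we have $\Theta_0={\rm id}$. Hence, as
$\lambda\to0$,
\begin{equation}\label{Cartan}
\Theta_\lambda^N(Z)=Z+\lambda N\,\big(Y(Z)-Y(Z+a)\big)b+O(\lambda^2).
\end{equation}
We will show that for $Z=P_tp_0$, where $p_0\in M$ is near 0, the left
side is defined for all $|\lambda|<1/2$.

Consider the set of all $(Z,\lambda)\in D_a\times\Delta$ such that the
word $\Theta_\lambda^j$ is defined at $Z$ and all its points lie in $D$.
This open set is pseudoconvex, because it is obtained by successively
taking preimages of $D$ and $D'$ under holomorphic mappings. Let
$R_j(Z)\le1$ be the radius of the largest disc $|\lambda|<R$ in its
fiber over $Z$. By Hartogs' theorem, the function
$$
U_j=-\log R_j
$$
is plurisubharmonic in $D_a$. Clearly $U_0=0$, and
\begin{equation}\label{Recursion}
U_{j+1}(Z)\le\sup_{\lambda\in\Delta}U_j(\Theta_\lambda Z)
\end{equation}
whenever $R_1(Z)=1$ and $\Theta_\lambda Z\in D_a$ for all
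$\lambda\in\Delta$.

We apply Proposition \ref{Order} to the word
$P_{t_j}^{-1}\Theta_\lambda P_{t_{j+1}}$. It has seven alternating
steps, whose partial sums are
\begin{align*}
S:&\quad t_{j+1}e,\quad t_{j+1}e+a,\quad te/(2N),\\
T:&\quad t_{j+1}e',\quad t_{j+1}e'+\lambda b,\quad t_{j+1}e',
\quad te'/(2N).
\end{align*}
For $p$ near 0 and small $c$, all the margins are
$\gtrsim\eta/N\ge\eta^{1+s-2\eps}$. So the hypotheses hold with
$\ell=\ell'=C\eta$, $\gamma=1/2$, and $\delta_1=\delta/2$. They also hold
for the initial parts of the word $\Theta_\lambda P_{t_{j+1}}$, even
after a small change of the last vector. Hence all points of that word
lie in $D$. We conclude that for $p\in M$, $|p|\le\delta/2$,
\begin{equation}\label{OneStep}
R_1(P_{t_{j+1}}p)=1,\qquad
\Theta_\lambda P_{t_{j+1}}p=P_{t_j}Z_\lambda,
\end{equation}
where the point $Z_\lambda\in\hat E$ satisfies (\ref{Mean}).

We next need a rough bound for $U_j$. If $Z\in P_{t_j}(E)$ and $\delta$
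is small, then $Z$ and $Z+a$ are endpoints of inward words whose last
vectors have length $\approx\eta$. By (\ref{Balls}), these points and
their images under $F$ are at distance $\gtrsim\eta^{1/s}$ from
$\partial D$ and $\partial D'$. By Cauchy's estimates, for
$|\lambda|\le c\eta^{1/s}$ the steps $T_{\pm\lambda b}$ are defined within
distance $c\eta^{2/s}$ of $Z$ and $Z+a$, and move points by
$O(|\lambda|\eta^{-1/s})$. Since $j\le1/\eta$, we get
$R_j(Z)\ge\eta^C$. By polynomial convexity, $P_{t_j}$ is also defined on
$\hat E$ and maps it into $D_a$. Therefore, if
$\Lambda=C\log(1/\eta)$ with large $C$, then
$$
V_j=\Lambda^{-1}U_j\circ P_{t_j}
$$
are test functions, and $V_j\le\delta/4$ on $E$.

Fix $p_0\in M$ with $|p_0|\le\delta/4$, and let
$\nu=2\eta^{-\eps}\ell^{\,s}$. We claim that
$$
V_j(p)\le|p-p_0|+j\nu\qquad\text{for }p\in M,\ |p|\le\delta.
$$
This is clear for $j=0$, and also for $|p|\ge\delta/2$. Suppose it holds
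for some $j<N$, and let $|p|<\delta/2$. Then (\ref{Mean}) applies to
$V_j$ with $\mu=|p-p_0|+j\nu$. By (\ref{Recursion}) and (\ref{OneStep}),
$$
V_{j+1}(p)\le\sup_\lambda V_j(Z_\lambda)\le\mu+\nu,
$$
which proves the claim.

For $Z=P_tp_0$ we obtain
$U_N(Z)\le\Lambda N\nu\lesssim\eta^\eps\log(1/\eta)$. Hence
$R_N(Z)\ge1/2$ for small $\eta$. By Lemma \ref{Inward}, we have
$\dist(Z,M)\lesssim\eta^s$. We apply (\ref{Kob}) to the disc
(\ref{Cartan}) and get
$$
N\,|(Y(Z)-Y(Z+a))b|\lesssim\eta^{\kappa s}.
$$
Since $a$ and $b$ are arbitrary vectors of length $\le c\eta$, Cauchy's
estimate in $a$ gives
$$
|dY(P_tp_0)|\lesssim|t|^{s+\kappa s-2-2\eps}.
$$
It remains to apply Lemma \ref{Transfer} to $\Psi=dY$ and $Q_t=P_t$, and
to recall that $\eps$ is arbitrary.
\end{proof}

\begin{cor}\label{C1}
For some $0<\alpha<1$, we have $|dF|+|Y|\lesssim1$ and
$|d^2F|\lesssim y^{\alpha-1}$ in $W$.
\end{cor}

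\begin{proof}
Suppose $(H_s)$ holds and $s+\kappa s\le1$. Integrating the estimate of
Proposition \ref{Gain} along the rays $Z+xe$, $x\ge0$, we get
$|Y|\lesssim y^{s+\kappa s-1-\eps}$. By Lemma \ref{Transfer} and the
mirror argument, $(H_{s+\kappa s/2})$ holds. Starting from Proposition
\ref{Holder}, after finitely many such steps we reach $s<1$ with
$s+\kappa s>1$. Then $|dY|\lesssim y^{\alpha-1}$ for some $0<\alpha<1$,
so $Y$ is bounded. Likewise $Y'$ is bounded, and then so is $dF$, by the
mirror version of Lemma \ref{Transfer} with $\beta=0$. Differentiating
$dF=Y^{-1}$ gives the last estimate.
\end{proof}

\section{Higher derivatives}

We now fix a smaller wedge
$W_0=\{Z\in\mathcal U:\rho(Z)\in\Gamma_0\}$, with $\xi_0\in\Gamma_0$, on
which the estimates of Corollary \ref{C1} are uniform. Then $F$ is $C^1$
up to the edge, and $dF$ is invertible there. We take the neighborhood
$\mathcal U$ so small that for $q\in M\cap\mathcal U$ and $\xi$ near
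$\xi_0$, the vectors $a_q=i\phi_{q,\xi}'(0)$ point into a fixed subwedge
of $W_0$. We will not shrink $\mathcal U$ again. In this section,
estimates are uniform for $Z$ in a compact subset of $\mathcal U$ and
$\rho(Z)$ in a closed subcone of $\Gamma_0$. By Corollary \ref{C1} and
Cauchy's estimates,
\begin{equation}\label{Cs}
|d^jF|\lesssim1+y^{s-j}\qquad\text{for all }j\ge1
\end{equation}
holds with $s=1+\alpha$. We write $\partial_a$ for the complex derivative
along a vector $a$, and $\rho'_Z$ for the matrix of complex derivatives
of $\rho'$.

\begin{lemma}\label{Tangent}
Suppose {\rm(\ref{Cs})} holds with a non-integer $s>1$, and let $N>s+1$.
Then
$$
|\rho'_Z(F)\,\partial_e^NF|\lesssim y^{s+1-N}.
$$
\end{lemma}

\begin{proof}
Let $\xi$ be near $\xi_0$. On a small half-disc, put
$\psi=F\circ\phi_{q,\xi}$ and $U=\rho'\circ\psi$. By (\ref{Cs}) we have
$|\psi^{(j)}|\lesssim1+(\Im\zeta)^{s-j}$, so $\psi\in C^s$ up to the
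diameter. A product of two or more derivatives of $\psi$ and
$\overline\psi$ of total order $j>s+1$ is $O((\Im\zeta)^{s+1-j})$.

The function $U$ vanishes on the diameter. Its Laplacian is a Hermitian
form in $\psi'$ with coefficients smooth in $\psi$, so it belongs to
$C^{s-1}$. By Schauder's estimates, $U\in C^{s+1}$ near 0, uniformly in
$q$ and $\xi$. On the disc $|\zeta-ix|<x/2$, we subtract from $U$ its
Taylor polynomial of degree $\lfloor s+1\rfloor$ at $ix$. The difference
is $O(x^{s+1})$, and the derivatives of order $j$ of its Laplacian are
$O(x^{s-1-j})$. The interior estimates give
$\partial_\zeta^NU(ix)=O(x^{s+1-N})$. Using the chain rule, (\ref{Cs}),
and $\phi_{q,\xi}(ix)=q+xa_q+O(x^2)$, we obtain
\begin{equation}\label{Ray}
|\rho'_Z(f(q))\,\partial_{a_q}^NF(q+xa_q)|\lesssim x^{s+1-N}.
\end{equation}

Now let $Z_0\in W_0$ have height $y$, and let $p\in M$ be a nearest
point. Put $x=cy$ and
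$$
\Psi(Z)=\rho'_Z(f(p))\,\partial_{a_p}^NF(Z+xa_p).
$$
Write $Z_0-xa_p=\phi(i\tau)$ with $\tau\approx y$. By (\ref{Ray}) and
(\ref{Cs}), we have $|\Psi(q)|\lesssim x^{s-N}(x+|q-p|)$ for $q\in M$
near $p$. Also $|\Psi\circ\phi|\lesssim x^{s-N}$. Hence
$|\Psi(\phi(\zeta))|\lesssim x^{s-N}(x+|\zeta|)$ on the whole boundary of
a small fixed half-disc. Since $\log|\Psi\circ\phi|$ is subharmonic,
(\ref{Tail}) yields
$$
|\rho'_Z(f(p))\,\partial_{a_p}^NF(Z_0)|\lesssim y^{s+1-N}.
$$
The expression on the left is a homogeneous polynomial in $\xi$. Its
bound for unit vectors $\xi$ near $\xi_0$ implies a bound of the same
order for bounded $\xi\in\C^k$. We choose $\xi$ so that $a_p=e$, and use
$|F(Z_0)-f(p)|\lesssim y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{General}]
Suppose (\ref{Cs}) holds with a non-integer $s>1$, and let $N>s+1$.
Consider the holomorphic vector field $X=Y\partial_e^NF$. Let
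$Z_0\in W_0$ have small height $y_0$, and let $Z(t)$, $t\in\C$, be the
trajectory of $y_0^{N-s}X$ with $Z(0)=Z_0$. We claim that it exists in
$W_0$ for $|t|\le y_0^{\kappa/2}$.

As long as $Z(t)$ is near $Z_0$ and $|\rho(Z(t))-\rho(Z_0)|\le cy_0$,
the estimate (\ref{Cs}) and Lemma \ref{Tangent} give
$$
|Z(t)-Z_0|\lesssim|t|,\qquad
|\rho'(F(Z(t)))-\rho'(F(Z_0))|\lesssim|t|\,y_0.
$$
Since $F$ is $C^1$ up to the edge, we have $\rho'\circ F=A\rho$, where
the matrix $A$ is continuous up to the edge. On $M$ it represents the
mapping of normal spaces induced by $dF$, so it is invertible near $M$.
Hence $\rho(Z(t))-\rho(Z_0)=o(y_0)$ for $|t|\le y_0^{\kappa/2}$. Thus the
trajectory cannot leave the region described, which proves the claim.

We apply (\ref{Kob}) to this trajectory and get
$y_0^{N-s+\kappa/2}|X(Z_0)|\lesssim y_0^\kappa$. Therefore
$$
|\partial_e^NF|\lesssim y^{s+\kappa/2-N}.
$$
By Cauchy's estimates,
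$|\partial_e^Nd^jF|\lesssim y^{s+\kappa/2-N-j}$. Integrating $N$ times
along the rays $Z+xe$, we obtain (\ref{Cs}) with every non-integer
exponent up to $s+\kappa/2$. By repetition, (\ref{Cs}) holds for all $s$.
Hence all derivatives of $F$ are bounded up to the edge, and $f$ is
smooth on $M\cap\mathcal U$. Since $dF$ is invertible there, $f$ is
a diffeomorphism.
\end{proof}

\section{Examples}

\begin{example}
Let $H_1,\ldots,H_k$ be Hermitian forms on $\C^m$ with $H_1\ge0$.
Consider a smooth manifold $M$ of the form
\begin{align*}
&v_1=H_1(z,z)+|z|^4+v_2^2+\ldots+v_k^2,\\
&v_j=H_j(z,z)+O(|z|^3+|u|^3),\qquad 2\le j\le k.
\end{align*}
The first equation defines a real analytic pseudoconvex hypersurface
without complex curves, so $M$ is pseudoconvex of finite type. If the
forms are linearly independent, then $M$ is minimal. Thus every
generating Levi form with a semidefinite component occurs in Theorem
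\ref{Main}. This includes the form of Meylan's quadric, for which 2-jet
determination fails, see \cite[Example 8.1]{T2022}.
\end{example}

\begin{example}
In the previous example, let $H_1=0$, and let $H_2,\ldots,H_k$ be
linearly independent. Then $M$ is of finite Bloom--Graham type, hence
minimal, and Theorem \ref{Main} applies. The remaining forms may be
indefinite and may have a common kernel. In the latter case every
combination of the components of the Levi form at 0 is singular, so the
method of \cite{T2001,T2002,T2020} is not available.
\end{example}

\begin{example}
Minimality cannot be omitted. The manifold
$M=\{|z|=1,\ v=0\}\subset\C^2\times\C$ lies in the strongly pseudoconvex
hypersurface $|z|^2+v^2=1$. The mapping $(z,u)\mapsto(z,u^{1/3})$ is
a CR homeomorphism of $M$ that is not smooth.
\end{example}

\begin{example}
Finite type cannot be replaced by holomorphic nondegeneracy.
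For $N\ge3$, consider the hypersurfaces in $\C^3$
$$
M:\ v=|z_1|^2+|wz_2|^2,\qquad M':\ v=|z_1|^2+|wz_2-z_1^N|^2.
$$
Near 0 both are minimal and pseudoconvex, and they are strongly
pseudoconvex at generic points. On both we have $|w|\ge v\ge|z_1|^2$, so
$z_1^N/w$ is the uniform limit of the holomorphic functions
$z_1^N/(w+i\eps)$. Hence
$$
f(z_1,z_2,w)=(z_1,\ z_2+z_1^N/w,\ w)
$$
is a CR homeomorphism $M\to M'$. It is not smooth at 0, because $w$ does
not divide $z_1^N$ in the ring of formal power series. Here the
Kobayashi condition fails along the complex line $z_1=w=0$.
\end{example}

\end{document}
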